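# Every near-optimal quantizer is noise sensitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shirani and Pradhan showed that encoders drawn from single-letter random ensembles asymptotically fail to preserve the correlation between nearly equal sources. We prove this for every near-optimal quantizer, at every blocklength, with sharp dependence on the parameters. A quantizer within $\delta$ of the rate-distortion function has effective length $\Omega(1/\delta)$, and source noise $\varepsilon$ changes an $\Omega(\min\{1,\varepsilon/\delta\})$ fraction of its output. Two consequences follow. First, lossy source codes have update cost $\Omega(1/\delta)$, which answers a question of Mazumdar, Chandar and Wornell up to a logarithm. Second, in an explicit two-terminal problem the optimal distortion is $\Theta(\sqrt\varepsilon)$, while the best $k$-letter Berger–Tung scheme achieves $\Theta(\sqrt\varepsilon+1/k)$.

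## 1. Previous results

Let $(X^n,Y^n)$ be i.i.d. pairs with maximal correlation $\psi<1$. Building on Witsenhausen [2], Shirani and Pradhan [1, Theorems 3 and 4] studied *single-letter coding ensembles* (SLCEs). Let $E(X^n)$ and $F(Y^n)$ be the $i$th output bits of encoders drawn from such ensembles. They showed that the spectral weight of $E$ on sets of bounded size, other than $\{i\}$, vanishes as $n\to\infty$. They deduced that, with probability tending to one over the draw,

$$\Pr(E\ne F)\ \ge\ 2\sqrt{PQ}-2\psi\sqrt{P_iQ_i}-o(1).\tag{1}$$

Here $P=\operatorname{Var}E$ and $P_i=\operatorname{Var}\mathbb E[E|X_i]$, and $Q,Q_i$ are defined likewise for $F$. They write $1-2\varepsilon$ in place of $\psi$; the two agree for the doubly symmetric binary source.

This result concerns typical random codes at fixed noise. It leaves open whether a carefully designed near-optimal code can preserve correlation. The closest other results I know are the following.

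- **Arbitrary good codes.** Schieler and Cuff [3] showed that the backward channel of any good rate-distortion code approaches the optimal memoryless one in normalized relative entropy. They do not address what a correlated observer can predict.
- **Nearly common sources.** Wagner, Kelly and Altuğ [4] proved the Berger–Tung bound suboptimal by a continuity argument. Shirani and Pradhan [5] and Padakandla [6] obtained better schemes from short inner blocks. I know of no converse that determines the order of the loss caused by the noise.
- **Update cost.** Mazumdar, Chandar and Wornell [7] observed that at rate $R(D)+\delta$, changing one source symbol need change only $O(\delta^{-1}\log\delta^{-1})$ compressed bits. They asked for the optimum, and knew of no lower bound that grows at all as $\delta\to0$. The work on stable compression in [8, 9] concerns lossless codes.

## 2. Setting and new results

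Logarithms are natural, $h$ is binary entropy, and $\operatorname{avg}_i=\frac1n\sum_{i=1}^n$. We often use $h(x)\le2\sqrt x$.

Let $X^n$ be i.i.d. with a full-support law $\pi$ on a finite set $\mathcal X$. A *quantizer* is any deterministic or randomized map from $X^n$ to $U^n\in\mathcal U^n$, where $\mathcal U$ is finite. Fix a kernel $\nu(x|u)\ge0$ with $\sum_x\nu(x|u)\le1$. The *gap* of the quantizer is

$$\Delta=\frac1n\,\mathbb E\log\frac{\Pr(X^n|U^n)}{\prod_i\nu(X_i|U_i)}
=\frac1nI(X^n;U^n)-\operatorname{avg}_i\mathbb E\log\frac{\nu(X_i|U_i)}{\pi(X_i)}\ \ge0 .$$

We make two assumptions.

- **(A1)** Exactly one probability vector $q$ satisfies $\sum_uq(u)\nu(\cdot|u)=\pi$. Put $W(u|x)=q(u)\nu(x|u)/\pi(x)$.
- **(A2)** The rows $\nu(\cdot|u)$ are distinct, and the channel $W$ is not deterministic.

**Rate-distortion problems.** Let $W$ minimize $I(X;U)+\lambda\,\mathbb Ed(X,U)$, where $\lambda>0$. Let $q$ be its output law and $D$ its distortion. Put

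$$Z(x)=\sum_uq(u)e^{-\lambda d(x,u)},\qquad \nu(x|u)=\pi(x)e^{-\lambda d(x,u)}/Z(x).$$

The classical optimality conditions [10, §9.4] say that $\sum_x\nu(x|u)\le1$, that $W=q\nu/\pi$, and that $R(D)+\lambda D=-\mathbb E\log Z(X)$. Therefore

$$\Delta=\tfrac1nI(X^n;U^n)-R(D)+\lambda\big(\operatorname{avg}_i\mathbb Ed(X_i,U_i)-D\big).\tag{2}$$

So **every code of rate at most $R(D)+\delta$ and distortion at most $D$ has $\Delta\le\delta$.** By (2) with $n=1$, assumption (A1) says exactly that the minimizer $W$ is unique. The rows of $\nu$ are distinct unless two reproduction letters are duplicates.

**Binary example.** Take $X$ uniform on $\{\pm1\}$ with Hamming distortion $D\in(0,\frac12)$. Then $\nu(x|u)=(1+axu)/2$, where $a=1-2D$.

**Ternary example.** Take $X$ uniform on $\mathbb Z_3$ and require the output to differ from $X$. This corresponds to $\nu(x|u)=\frac12\mathbf 1\{x\ne u\}$. A quantizer with $U_i\ne X_i$ for all $i$ has $\Delta=\frac1nI(X^n;U^n)-\log\frac32$.

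Both examples satisfy (A1) and (A2). Below, $c,C,K$ denote positive constants depending only on $(\pi,\nu)$.

### The dependency spectrum

Define the $\mathbb R^{\mathcal U}$-valued function

$$r_i(x^n)=\Pr(U_i=\cdot\mid X^n=x^n)-W(\cdot|x_i).$$

Let $r_i=\sum_{S\subseteq[n]}r_{i,S}$ be its Efron–Stein decomposition. The terms are orthogonal, and $\mathbb E[r_i|X_T]=\sum_{S\subseteq T}r_{i,S}$. We write $|\cdot|$ for the Euclidean norm and $\|f\|^2=\mathbb E|f|^2$. For $S\not\subseteq\{i\}$, the numbers $\|r_{i,S}\|^2$ form the dependency spectrum of [1], up to normalization.

**Theorem 1.** There is $K$ such that every quantizer of every blocklength satisfies

$$\operatorname{avg}_i\sum_{S\subseteq[n]}\frac{\|r_{i,S}\|^2}{|S\cup\{i\}|}\ \le\ K\Delta .$$

In the binary example one can take $K=3/a^2$.

Thus the average weight on sets of size less than $m$ is at most $Km\Delta$, for all $m$ simultaneously.

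### Correlation

Let $(X_i,Y_i)$ be i.i.d. finite-valued pairs with maximal correlation $\psi<1$. A *predictor* is any $V^n\in\mathcal U^n$ such that $U^n-X^n-Y^n-V^n$ is a Markov chain. It has no rate constraint and may be tailored to the quantizer. With $\mathbf e_u$ the standard basis vectors, put

$$p=\operatorname{avg}_i\Pr(U_i\ne V_i),\qquad v=\mathbb E\min_u|\mathbf e_u-W(\cdot|X)|^2>0,\qquad\delta_0=\frac v{4K}.$$

**Theorem 2 (main theorem).** Every quantizer and every predictor satisfy the following.

(a) $\displaystyle\operatorname{avg}_i\big\|\Pr(U_i=\cdot\mid X_i,Y^n)-W(\cdot|X_i)\big\|^2\le\frac{K\Delta}{1-\psi^2}$.

(b) If $\Delta\le\delta$ and $0<\delta\le\delta_0$, then $\displaystyle p\ge\frac v8\min\Big\{1,\frac{(1-\psi^2)\delta_0}{\delta}\Big\}$.

(c) $p\ge(v-nK\Delta)/2$.

(d) In the binary example, if $Y_i$ is $X_i$ flipped with probability $\varepsilon\in(0,\frac12]$, then

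$$p\ \ge\ D(1-\varepsilon)+(1-D)\varepsilon-\frac1{1-2D}\sqrt{\frac\Delta\varepsilon}.$$

For a code of distortion $D$, the trivial predictor $V_i=Y_i$ attains the main term of (d). So when $\Delta\ll\varepsilon$, knowing the code and all of $Y^n$ is essentially useless.

Section 8 shows that (a) implies (1) with an explicit error term. It also proves the asymptotic form of (a) for all SLCEs, whatever their gap.

### Sharpness

Call $Y$ an *$\varepsilon$-resampling* of $X$ if $Y=X$ with probability $1-\varepsilon$, and otherwise $Y$ is a fresh sample from $\pi$. Then $\psi=1-\varepsilon$, so $1-\psi^2\ge\varepsilon$. For this noise, let $p^*(\delta,\varepsilon)$ be the infimum of $p$ over all blocklengths, all quantizers with $\Delta\le\delta$, and all predictors.

**Theorem 3.** For all sufficiently small $\delta>0$ and all $\varepsilon\in(0,1]$,

$$c\min\{1,\varepsilon/\delta\}\le p^*(\delta,\varepsilon)\le C\min\{1,(\varepsilon/\delta)\log(1/\delta)\}.$$

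In the ternary example, $p^*(\delta,\varepsilon)=\Theta(\min\{1,\varepsilon/\delta\})$. Deterministic quantizers attain the upper bounds.

### Update cost

Let $X^{(j)}$ be $X^n$ with coordinate $j$ resampled, and let $d_H$ be Hamming distance.

**Theorem 4.** Consider a rate-distortion problem satisfying (A1) and (A2), and let $\delta>0$ be sufficiently small. Let $f:\mathcal X^n\to\{0,1\}^b$ be an encoder with $b\log2\le n(R(D)+\delta)$ for which some decoder achieves expected distortion at most $D$. Then

$$\operatorname{avg}_j\mathbb E\,d_H\big(f(X^n),f(X^{(j)})\big)\ \ge\ c/\delta .$$

The worst-case update cost is at least this average. So the upper bound of [7] is optimal up to its logarithm.

### A square-root law for distributed source coding

Let $X$ be uniform on $\mathbb Z_3$ and let $Y$ be an $\varepsilon$-resampling of it. Let $A(u),B(u)$, for $u\in\mathbb Z_3$, be six fair bits, independent of each other and of $(X,Y)$. Encoder 1 observes i.i.d. copies of $(X,A)$, and encoder 2 observes the corresponding copies of $(Y,B)$.

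At each position the decoder outputs a symbol $U_i$, together with either an erasure or a guess of $(A_i(U_i),B_i(U_i))$. The position is *in error* if $U_i=X_i$ or if a guess is wrong. The expected fraction of errors must vanish. The distortion is the expected fraction of erasures. The device of making both encoders select matching bits is adapted from an example of Wagner and Anantharam [11].

A *$k$-letter Berger–Tung scheme* consists of finite-valued variables forming a Markov chain

$$M_1-(X^k,A^k)-(Y^k,B^k)-M_2,$$

and a decoder acting on $(M_1,M_2)$. Its sum rate is $\frac1kI(X^k,A^k,Y^k,B^k;M_1,M_2)$.

Let $D_k(\varepsilon)$ be the infimum of those $\beta$ such that, for every $\gamma>0$, some time-sharing mixture of $k$-letter schemes has sum rate at most $\log6+\gamma$, error fraction at most $\gamma$, and distortion at most $\beta$. Define $D_{\rm opt}(\varepsilon)$ in the same way using actual codes of arbitrary blocklength.

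**Theorem 5.** There is an absolute constant $c>0$ such that, for all $\varepsilon\in(0,1]$ and $k\ge1$,

$$c\sqrt\varepsilon\le D_{\rm opt}(\varepsilon)\le8\sqrt\varepsilon,\qquad
c\Big(\sqrt\varepsilon+\frac1k\Big)\le D_k(\varepsilon)\le8\sqrt\varepsilon+\frac3k .$$

Single-letter coding therefore loses a factor $\Theta(\varepsilon^{-1/2})$. To come within a constant factor of the optimum, order $\varepsilon^{-1/2}$ letters are necessary and sufficient. The upper bound uses the short-block idea of [5, 6]. The converse shows that no code improves on it by more than a constant factor in this problem.

## 3. Proof of Theorem 1

For a channel $\Gamma$ from $\mathcal X$ to $\mathcal U$, let $G(\Gamma)$ be its gap as a quantizer with $n=1$.

**Lemma 6.** There is $K$ such that $\mathbb E|\Gamma(\cdot|X)-W(\cdot|X)|^2\le K\,G(\Gamma)$ for every $\Gamma$. In the binary example, $K=3/a^2$ works.

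*Proof.* Let $Lz=\sum_uz(u)\nu(\cdot|u)$, and consider the closed cone

$$\mathcal C=\Big\{z:\ \sum_uz(u)=0,\ \ z(u)\ge0\text{ whenever }q(u)=0\Big\}.$$

If a nonzero $z\in\mathcal C$ had $Lz=0$, then $q+tz$ would contradict (A1) for small $t>0$. By compactness, there is $\kappa$ such that $|z|_1\le\kappa|Lz|_1$ on $\mathcal C$.

Let $J(x,u)=\pi(x)\Gamma(u|x)$, with output marginal $q'$. Then $G=G(\Gamma)=\mathrm{KL}(J\|q'\nu)$. Pinsker's inequality also holds when the second argument is a subprobability measure, as one sees by adding a dummy point. Hence $|J-q'\nu|_1\le\sqrt{2G}$.

Summing over $u$ gives $|L(q'-q)|_1\le\sqrt{2G}$. Since $q'-q\in\mathcal C$, we obtain $|J-q\nu|_1\le(1+\kappa)\sqrt{2G}$. Finally,

$$\mathbb E|\Gamma(\cdot|X)-W(\cdot|X)|^2\le\frac{|J-q\nu|_1^2}{\min_x\pi(x)}\le\frac{2(1+\kappa)^2}{\min_x\pi(x)}\,G .$$

For the binary example, write $\mathbb E_\Gamma[U|X=x]=\alpha+gx$ and $s=g-a$. The left side of the lemma equals $(\alpha^2+s^2)/2$. Put

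$$\phi(t)=\log2-h\Big(\frac{1+t}2\Big)=\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)}.$$

Expanding the series and discarding nonnegative terms gives

$$I(X;U)=\tfrac12\phi(\alpha+g)+\tfrac12\phi(\alpha-g)-\phi(\alpha)\ \ge\ \phi(g)+\tfrac12\alpha^2g^2 .$$

Also $\mathbb E\log(1+aXU)=\phi(a)+\phi'(a)s$, and $\phi''\ge1$. Hence $2G\ge s^2+\alpha^2g^2$. Now $g^2+s^2/2-a^2/3=\frac32(s+2a/3)^2\ge0$ and $\alpha^2\le1$. Therefore

$$2G\ \ge\ \frac{s^2}2+\frac{a^2\alpha^2}3\ \ge\ \frac{a^2}3(\alpha^2+s^2).\qquad\blacksquare$$

We now apply the chain rule in a random order, a device familiar from Han's inequality and the area theorem of coding theory.

Assume $\Delta<\infty$. Fix an ordering of $[n]$, and let $T_i$ be the set of indices preceding $i$. Then

$$H(X^n|U^n)=\sum_iH(X_i|X_{T_i},U^n)\le\sum_iH(X_i|X_{T_i},U_i).$$

It follows that

$$n\Delta\ \ge\ \sum_i\mathbb E\log\frac{\Pr(X_i\mid U_i,X_{T_i})}{\nu(X_i|U_i)}.$$

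Conditionally on $X_{T_i}=z$, the symbol $X_i$ still has law $\pi$. So the $i$th term is the average over $z$ of $G(\Gamma_z)$, where $\Gamma_z(u|x)=\Pr(U_i=u\mid X_i=x,X_{T_i}=z)$. Lemma 6 gives

$$nK\Delta\ \ge\ \sum_i\big\|\mathbb E[r_i|X_{T_i\cup\{i\}}]\big\|^2=\sum_i\ \sum_{S\subseteq T_i\cup\{i\}}\|r_{i,S}\|^2 .$$

Average over a uniformly random ordering. The event $S\subseteq T_i\cup\{i\}$ says that $i$ comes last in $S\cup\{i\}$, which has probability $1/|S\cup\{i\}|$. This proves Theorem 1. $\blacksquare$

**Assumption (A1) is necessary.** Suppose two solutions give channels $W\ne W'$. Apply $W$ at coordinate 1. At all other coordinates apply $W$ or $W'$, according to whether $X_1$ equals a fixed letter. Given $(X_1,U^n)$, the remaining source symbols have law $\prod_{i\ge2}\nu(\cdot|U_i)$, so $n\Delta\le\log|\mathcal X|$. Yet each $r_i$ with $i\ge2$ has a fixed positive norm and depends only on $(X_1,X_i)$.

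## 4. Proof of Theorem 2

Put $\xi_i=\mathbf e_{U_i}-W(\cdot|X_i)$. Then $\mathbb E[\xi_i|X^n,Y^n]=r_i$ and $\|\xi_i\|^2\ge v$. Define a measure $\mu$ on $\{1,\dots,n,\infty\}$ by

$$\mu(m)=\operatorname{avg}_i\sum_{S:\,|S\cup\{i\}|=m}\|r_{i,S}\|^2,\qquad
\mu(\infty)=\operatorname{avg}_i\big(\|\xi_i\|^2-\|r_i\|^2\big).$$

Its total mass is $\operatorname{avg}_i\|\xi_i\|^2\ge v$. Theorem 1 says

$$\sum_{m\le n}\frac{\mu(m)}m\le K\Delta.\tag{3}$$

Next we use Witsenhausen's tensorization argument [2]. The operator $g\mapsto\mathbb E[g(X)|Y]$ fixes constants. It maps mean-zero functions to mean-zero functions, with norm $\psi$. Conditional expectation given $(X_i,Y^n)$ applies this operator in every coordinate except $i$, where it acts as the identity. The images of the $r_{i,S}$ therefore remain orthogonal, and their norms are multiplied by at most $\psi^{|S\setminus\{i\}|}$. Thus

$$\operatorname{avg}_i\big\|\mathbb E[\xi_i|X_i,Y^n]\big\|^2\le\sum_{m\le n}\psi^{2(m-1)}\mu(m).\tag{4}$$

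**(a)** We have $m\psi^{2(m-1)}\le\sum_{j=0}^{m-1}\psi^{2j}\le1/(1-\psi^2)$. Combine this with (3) and (4).

**(b)** Given $(X_i,Y^n)$, the predictor is independent of $U_i$. Since the conditional mean minimizes squared error,

$$2\Pr(U_i\ne V_i)=\|\mathbf e_{U_i}-\mathbf e_{V_i}\|^2\ge\|\xi_i\|^2-\big\|\mathbb E[\xi_i|X_i,Y^n]\big\|^2 .$$

By (4),

$$2p\ \ge\ \mu(\infty)+\sum_{m\le n}\big(1-\psi^{2(m-1)}\big)\mu(m).\tag{5}$$

Let $m_0=2\delta_0/\delta\ge2$. By (3), the levels below $m_0$ carry mass at most $m_0K\delta=v/2$. So the other levels, including $\infty$, carry mass at least $v/2$. On those levels $m-1\ge\delta_0/\delta$, and the coefficient in (5) is at least

$$1-e^{-(1-\psi^2)\delta_0/\delta}\ \ge\ \tfrac12\min\{1,(1-\psi^2)\delta_0/\delta\}.$$

This proves (b).

**(c)** By (3), the finite levels carry mass at most $nK\Delta$. Hence $2p\ge\mu(\infty)\ge v-nK\Delta$.

**(d)** Here $\psi=1-2\varepsilon$ and $\mathbb E[X_iV_i]\le\psi$. Part (a) with $K=3/a^2$ gives

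$$\operatorname{avg}_i\big\|\mathbb E[U_i-aX_i\mid X_i,Y^n]\big\|^2\le\frac{6\Delta}{4a^2\varepsilon(1-\varepsilon)}\le\frac{4\Delta}{a^2\varepsilon}.$$

By Cauchy–Schwarz, $1-2p=\operatorname{avg}_i\mathbb E[U_iV_i]\le a\psi+\frac2a\sqrt{\Delta/\varepsilon}$. Finally, $(1-a\psi)/2=D(1-\varepsilon)+(1-D)\varepsilon$. $\blacksquare$

## 5. Proof of Theorem 3

The lower bound is Theorem 2(b).

For the upper bounds, let $e$ be a deterministic quantizer of length $k$, and use the predictor $e(Y^k)$. Then $p\le\Pr(X^k\ne Y^k)\le\min\{1,k\varepsilon\}$. It remains to find short quantizers with gap at most $\delta$.

**General case.** The strong functional representation lemma of Li and El Gamal [12] states the following. For any finite-valued pair $(S,T)$ there are a variable $Z$ independent of $S$ and a function $g$ such that $(S,g(S,Z))$ has the law of $(S,T)$ and, in bits,

$$H(g(S,Z)\mid Z)\le I(S;T)+\log_2(I(S;T)+1)+4 .$$

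Apply this to $k\ge2$ independent uses of $W$. Under $W$ we have $\mathbb E\log(\nu/\pi)=I(X;U)$. So the gap of the deterministic quantizer $g(\cdot,z)$, averaged over $z$, is $O((\log k)/k)$. Fix a value of $z$ that does at least as well as the average. A length $k=O(\delta^{-1}\log\delta^{-1})$ then suffices.

**Ternary case.** Draw an infinite list of independent uniform words in $\mathbb Z_3^k$. Map $x^k$ to the first word that differs from it in every coordinate. Almost surely this is defined for every $x^k$.

The index of the chosen word is geometric with parameter $\theta=(2/3)^k$. Its entropy is $h(\theta)/\theta\le\log(1/\theta)+1$, and conditioning on the list can only reduce this. So some list gives a deterministic map $e$ with

$$e(x^k)_i\ne x_i\ \text{ for all }x^k,i,\qquad H(e(X^k))\le k\log\tfrac32+1.\tag{6}$$

Its gap is at most $1/k$. Take $k=\lceil1/\delta\rceil$. $\blacksquare$

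## 6. Proof of Theorem 4

The idea is that noise of order $\delta$ changes a constant fraction of the reconstruction, and that two distant near-optimal reconstructions cannot have nearly the same description.

Put $t=\delta/\delta_0\le1$, and let $Y^n$ be a $t$-resampling of $X^n$. Let $M=f(X^n)$ and $M'=f(Y^n)$, with reconstructions $U^n$ and $V^n$. By (2) and Theorem 2(b), $p\ge v/8$.

Put $N=(M,M')$ and $\eta=\delta+H(M'|M)/n$. The distortion constraint gives $\operatorname{avg}_i\mathbb E\log(\nu(X_i|U_i)/\pi(X_i))\ge R(D)$. Since $U_i$ is a function of $N$ and the $X_i$ are independent,

$$\begin{aligned}
\sum_i\mathbb E\,\mathrm{KL}\big(P_{X_i|N}\,\|\,\nu(\cdot|U_i)\big)
&=\sum_iI(X_i;N)-\sum_i\mathbb E\log\frac{\nu(X_i|U_i)}{\pi(X_i)}\\
&\le H(N)-nR(D)\ \le\ n\eta .
\end{aligned}$$

By Pinsker's and Jensen's inequalities,

$$\operatorname{avg}_i\mathbb E\,|P_{X_i|N}-\nu(\cdot|U_i)|_1\le\sqrt{2\eta}.$$

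The pair $(X^n,Y^n)$ is exchangeable, so the same bound holds for $(Y_i,V_i)$. Also,

$$\mathbb E|P_{X_i|N}-P_{Y_i|N}|_1\le2\Pr(X_i\ne Y_i)\le2t.$$

Let $s>0$ be the least $\ell_1$ distance between two rows of $\nu$. The triangle inequality gives

$$sv/8\le sp\le2\sqrt{2\eta}+2t .$$

For sufficiently small $\delta$, this forces $H(M'|M)\ge c_1n$ with $c_1=(sv/64)^2$.

Let $w=\mathbb E\,d_H(M,M')$. Then

$$c_1n\le H(M\oplus M')\le b\,h(w/b)\le2\sqrt{bw}.$$

Since $b=O(n)$, we obtain $w\ge c_2n$ for a constant $c_2>0$.

Finally, pass from $X^n$ to $Y^n$ one coordinate at a time. Every intermediate word has law $\pi^{\otimes n}$, and each coordinate is resampled with probability $t$. Hence

$$w\le t\sum_j\mathbb E\,d_H\big(f(X^n),f(X^{(j)})\big).$$

The average update cost is therefore at least $c_2/t=c_2\delta_0/\delta$. $\blacksquare$

## 7. Proof of Theorem 5

### Achievability

Put $\ell=\lceil\varepsilon^{-1/2}\rceil\le2\varepsilon^{-1/2}$. Split the $k$ positions into $\lceil k/\ell\rceil$ blocks of length at most $\ell$.

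On a block of length $j$, both encoders apply the map (6), obtaining $U^j=e(X^j)$ and $V^j=e(Y^j)$. Encoder 1 includes $U^j$ and the bits $A_i(U_i)$ in $M_1$. Encoder 2 includes $V^j$ and the bits $B_i(V_i)$ in $M_2$. The decoder outputs $U_i$, and erases exactly when $U_i\ne V_i$. There are no errors, and the distortion is at most $\ell\varepsilon\le2\sqrt\varepsilon$.

We have $H(V^j|U^j)\le\log2+(j\varepsilon)\,j\log3$. So the block contributes at most $j\log6+1+\log2+j^2\varepsilon\log3$ to $H(M_1,M_2)$. The sum rate is therefore at most $\log6+x$, where $x=4\sqrt\varepsilon+2/k$.

In a second scheme, encoder 1 sends $X_i$, and the decoder outputs $X_i+1$ and erases. This has rate $\log3$ and no errors. Use it a fraction $x/(x+\log2)$ of the time. The mixture has sum rate at most $\log6$ and distortion at most

$$2\sqrt\varepsilon+x/\log2\ \le\ 8\sqrt\varepsilon+3/k .$$

The Slepian–Wolf theorem, applied to independent copies of $(M_1,M_2)$, turns this into actual codes. Letting $k\to\infty$ gives $D_{\rm opt}\le8\sqrt\varepsilon$.

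### Converse

Take any $n$-letter scheme with sum rate $\rho$, distortion $\beta$ and error fraction $\gamma$. We prove that

$$\rho-\log6+3\beta+11\sqrt\gamma\ \ge\ c\,(\sqrt\varepsilon+1/n).\tag{7}$$

By concavity of the square root, (7) extends to time-sharing mixtures. An actual code of length $n$ is an $n$-letter scheme whose $\rho$ is at most its operational sum rate. So (7) implies both lower bounds.

**Step 1: split the rate.** Write $M=(M_1,M_2)$. Given $(X^n,Y^n)$, the pairs $(A^n,M_1)$ and $(B^n,M_2)$ are independent. The conditional law of the first depends only on $X^n$, and that of the second only on $Y^n$. Hence

$$n\rho=I(X^n,Y^n;M)+I(A^n;M_1|X^n)+I(B^n;M_2|Y^n).\tag{8}$$

**Step 2: each encoder can predict the decoder's symbol.** Let $s_i(u)\in[0,\log2]$ be $\log 2$ minus the entropy of $B_i(u)$ given the realized value of $(M_2,Y^n)$. Let $V_i$ maximize $s_i(\cdot)$, with ties broken by a fixed rule. Put $p_2=\operatorname{avg}_i\Pr(V_i\ne U_i)$.

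The bits $B_i(u)$ are independent of each other and of $Y^n$, so

$$I(B^n;M_2|Y^n)\ge\sum_i\mathbb E\sum_us_i(u).$$

If $V_i\ne U_i$, then $\sum_us_i(u)\ge2s_i(U_i)$. In all cases, therefore,

$$\sum_us_i(u)\ \ge\ \big(1+\mathbf 1\{V_i\ne U_i\}\big)\log2-2\big(\log2-s_i(U_i)\big).$$

Given $(M_2,Y^n)$, the variable $M_1$ is independent of $B^n$. Since $U_i$ is a function of $M$,

$$\mathbb E[\log2-s_i(U_i)]=H(B_i(U_i)\mid M,Y^n).$$

At an unerased position, $B_i(U_i)$ is determined by $M$ and the indicator that its guess is wrong. So the average over $i$ of the last expression is at most $\beta\log2+2\sqrt\gamma$. Altogether,

$$\tfrac1nI(B^n;M_2|Y^n)\ \ge\ (1+p_2-2\beta)\log2-4\sqrt\gamma.\tag{9}$$

Symmetrically, there are functions $V'_i$ of $(M_1,X^n)$ such that, with $p_1=\operatorname{avg}_i\Pr(V'_i\ne U_i)$,

$$\tfrac1nI(A^n;M_1|X^n)\ \ge\ (1+p_1-2\beta)\log2-4\sqrt\gamma.\tag{10}$$

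**Step 3: extract a quantizer.** Put $U_i^\circ=U_i+\mathbf 1\{U_i=X_i\}$ in $\mathbb Z_3$. Then $U_i^\circ\ne X_i$ always. The vector of these indicators has entropy at most $2n\sqrt\gamma$. So the channel from $X^n$ to $U^\circ$ has a gap $\Delta$, for the ternary kernel, satisfying

$$\tfrac1nI(X^n,Y^n;M)\ \ge\ \tfrac1nI(X^n;U^n)\ \ge\ \log\tfrac32+\Delta-2\sqrt\gamma.\tag{11}$$

The vector $U^\circ$ need not be independent of $Y^n$ given $X^n$, so we replace it by a copy that is. Draw $(\tilde U,\tilde V')$ from the conditional law of $(U^\circ,V')$ given $X^n$, using fresh randomness. Then $\tilde U$ is a quantizer with gap $\Delta$, and $\tilde U-X^n-Y^n-V$ is a Markov chain.

The chain $V'-X^n-V$ is also Markov, so $(\tilde V',V)$ has the same law as $(V',V)$. Comparing $\tilde U$ with $V$ through $\tilde V'$ gives

$$p:=\operatorname{avg}_i\Pr(\tilde U_i\ne V_i)\ \le\ (p_1+\gamma)+(p_1+p_2).\tag{12}$$

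**Step 4: apply Theorem 2.** Combining (8)–(12), and using $4\log2<3$ and $\frac12\log2>\frac13$, we get

$$\rho-\log6+3\beta+11\sqrt\gamma\ \ge\ \Delta+p/3 .$$

By Theorem 2(b) with $\delta=\delta_0\sqrt\varepsilon$, either $\Delta>\delta_0\sqrt\varepsilon$ or $p\ge v\sqrt\varepsilon/8$. By Theorem 2(c), either $\Delta>v/(2Kn)$ or $p\ge v/4$. So $\Delta+p/3$ is at least a constant times each of $\sqrt\varepsilon$ and $1/n$. This proves (7). $\blacksquare$

## 8. Recovering and extending the original theorem

Let $E(X^n)$ and $F(Y^n)$ take values in $\{0,1\}$. For any function $w$ on $\mathcal X$, put

$$\zeta=\big\|\mathbb E[E\mid X_i,Y^n]-w(X_i)\big\|.$$

The standard deviation of $w(X_i)$ is at most $\sqrt{P_i}+\zeta$. Since $Q_i\le Q\le\frac14$,

$$\operatorname{Cov}(E,F)\le\operatorname{Cov}(w(X_i),F)+\zeta/2\le\psi\sqrt{P_iQ_i}+\zeta .$$

Write $x=\mathbb EE$ and $y=\mathbb EF$. Then

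$$\Pr(E\ne F)=x(1-y)+y(1-x)-2\operatorname{Cov}(E,F)\ \ge\ 2\sqrt{PQ}-2\psi\sqrt{P_iQ_i}-2\zeta .$$

Thus Theorem 2(a) gives (1) for every deterministic quantizer with binary output and every $F$. The error, averaged over $i$, is at most $2\sqrt{K\Delta/(1-\psi^2)}$.

An SLCE need not have a small gap, so we treat these ensembles directly. The first two defining properties in [1] imply the following for the $i$th output bit $E$.

1. For some $\tau>0$ and every $x^n$, the ensemble covariance of $E(x^n)$ and $E(\tilde x^n)$ is at most $e^{-\tau n}$ in absolute value, except for a set of $\tilde x^n$ of probability at most $e^{-\tau n}$.
2. The ensemble mean $\bar E(x^n)$ is uniformly within $o(1)$ of a function $w(x_i)$.

**Proposition 7.** Fix $\pi$, and let the channel from $X$ to $Y$ depend on $n$, with $n(1-\psi)\to\infty$. For every SLCE, $\zeta\to0$ in mean square. Hence, with probability tending to one, (1) holds simultaneously for all Boolean functions $F$.

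*Proof.* By property 2, it suffices to bound $\|\mathbb E[E-\bar E\mid X_i,Y^n]\|^2$ in expectation over the ensemble.

Choose an orthonormal basis of $L^2(\pi)$ containing the constant $1$, and let $\Lambda\ge1$ bound the sup norms of its elements. Expand $E-\bar E$ in the product basis. By property 1, each coefficient of degree at most $\alpha n$ has second moment at most $2\Lambda^{2\alpha n}e^{-\tau n}$. For $\alpha\le\frac12$, there are at most $e^{nh(\alpha)}|\mathcal X|^{\alpha n}$ such coefficients. For a sufficiently small fixed $\alpha>0$, their total contribution tends to zero.

By the argument for (4), the higher degrees contribute at most $\psi^{2(\alpha n-1)}$, which also tends to zero. $\blacksquare$

## 9. What remains open

Theorem 5 and the ternary case of Theorem 3 are sharp up to constant factors. For the binary source with Hamming distortion, a factor $\log(1/\delta)$ separates the lower bounds of Theorems 3 and 4 from the block constructions. I do not know whether this factor is necessary. Theorems 1–4 concern quantizers and make no claim about arbitrary channel encoders.

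## References

1. F. Shirani and S. S. Pradhan, *On the sub-optimality of single-letter coding over networks*, arXiv:1705.00410; IEEE Trans. Inf. Theory, 2019.
2. H. S. Witsenhausen, *On sequences of pairs of dependent random variables*, SIAM J. Appl. Math., 1975.
3. C. Schieler and P. Cuff, *A connection between good rate-distortion codes and backward DMCs*, arXiv:1307.7770.
4. A. B. Wagner, B. G. Kelly and Y. Altuğ, *Distributed rate-distortion with common components*, IEEE Trans. Inf. Theory, 2011.
5. F. Shirani and S. S. Pradhan, *A new achievable rate-distortion region for distributed source coding*, arXiv:1906.08810.
6. A. Padakandla, *Communicating correlated sources over MAC and interference channels I: Separation-based schemes*, arXiv:1601.07091.
7. A. Mazumdar, V. Chandar and G. W. Wornell, *Update-efficiency and local repairability limits for capacity approaching codes*, arXiv:1305.3224.
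8. A. Montanari and E. Mossel, *Smooth compression, Gallager bound and nonlinear sparse-graph codes*, Proc. ISIT, 2008.
9. Z. Wen and A. Gohari, *Stable source coding*, arXiv:2601.16680.
10. R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.
11. A. B. Wagner and V. Anantharam, *An improved outer bound for multiterminal source coding*, IEEE Trans. Inf. Theory, 2008.
12. C. T. Li and A. El Gamal, *Strong functional representation lemma and applications to coding theorems*, IEEE Trans. Inf. Theory, 2018.
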